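\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Monotone paths and higher order majorization]{Monotone paths in the Weyl chamber and majorization of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider families of functions on the Weyl chamber whose gradients form a totally nonnegative matrix. We show that any two points are joined by a path along which all the functions and all the coordinates are monotone. This proves Brady's conjecture that tuples which are comparable in majorization of order $k$ are joined by an increasing path. We deduce Schur--Ostrowski criteria for majorization of every order and for catalytic majorization, and we prove that two orders introduced by Kleme\v{s} coincide.
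\end{abstract}

\maketitle

A tuple $a\in\R^n$ \textbf{majorizes $b\in\R^n$ of order $k$} if $\sum f(a_i)\geq\sum f(b_i)$ for all functions $f$ with nonnegative $k^{th}$ derivative. For $k=2$ this is ordinary majorization. Much of the classical theory rests on the fact, due to Muirhead and to Hardy, Littlewood and P\'olya, that one can then deform $b$ into $a$ while always moving upwards in the order. This is why the Schur--Ostrowski criterion can recognize an order-preserving function from its gradient, see \cite{MOA}. We will show that such deformations exist for all $k$, and for a large class of other orders.

Transfers of third order were studied by Shorrocks and Foster \cite{SF} in the measurement of income inequality. Brady \cite{Bra} conjectured, at the end of his article, that for all $n$ and $k$ two comparable tuples are joined by a continuous increasing path. He proved this when $k\leq3$ and when $n\leq k+1$. His paths change $k$ coordinates at a time, and he gave an example with $k=4$ and $n=6$ where no such path exists. Straight lines are of no help either, since for $k\geq3$ an increasing path has to stay on a sphere.

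Kleme\v{s} \cite{Kle} met the same difficulty when comparing two orders related to $p$-norm inequalities, one defined by concave functions and one by symmetric polynomials. He showed that they coincide provided that certain increasing paths exist. He then conjectured the existence of such paths in the general setting of totally ordered families of $C^1$ functions (Conjecture 16 in \cite{Kle}).

In Theorem \ref{thm:main} we construct paths for every family whose gradients form a totally nonnegative matrix. The family may be infinite, the endpoints need not be comparable, and the coordinates are monotone along the path as well. We first prove a rule of signs for such families (Proposition \ref{prop:signs}), using a theorem of Gale and Nikaid\^o \cite{GN}. This rule excludes every first order obstruction to moving towards the target, and the path is then obtained as a limit of polygons. One consequence is an extension of the theorem of Givental \cite{Giv} and Kostov \cite{Kos} on the contractibility of Vandermonde varieties (Corollary \ref{cor:contr}).

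Applied to truncated powers, the theorem gives Brady's conjecture (Theorem \ref{thm:brady}) and a Schur--Ostrowski criterion of every order (Theorem \ref{thm:schur}). We also show that for each $k\geq4$ there is no bound, independent of $n$, on the number of coordinates that have to move at once (Theorem \ref{thm:all}). Two other families give a characterization of the $C^1$ functions that are monotone for catalytic majorization (Theorem \ref{thm:cat}) and the equality of the two orders of Kleme\v{s} (Theorem \ref{thm:klemes}).

We end with two questions on the paths.

\section{Preliminaries}

\subsection{Totally nonnegative matrices}

We write $[n]:=\{1,\dots,n\}$ and $y_+:=\max(y,0)$, and $\|\cdot\|$ is the $\ell^1$-norm. For subsets of a totally ordered set, $A<B$ means that all elements of $A$ are smaller than all elements of $B$. A function is \textbf{monotone} if it is nondecreasing or nonincreasing.

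\begin{definition}
A real matrix, whose rows and columns are indexed by totally ordered sets, is \textbf{totally nonnegative} if all its minors are nonnegative.
\end{definition}

\begin{lemma}\label{lem:kernels}
The following matrices, with rows indexed by $t$ and columns indexed by $y$, are totally nonnegative:
\begin{enumerate}
\item $(y-t)_+^m$ for $t,y\in\R$, where $m\geq1$ is an integer,
\item $y^{t-1}$ for $t\in\R$ and $y>0$,
\item $\min(1,t/y)$ for $t>0$ and $y\geq0$, with value $1$ at $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first two kernels and for the Green's kernel $\min(t,y)$, see \cite{Kar}. The third is obtained from $\min(t,y)$ by scaling the columns and using continuity at $y=0$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $M$ be totally nonnegative. Let $S_1<\dots<S_r$ and $R_1<\dots<R_r$ be disjoint successive finite sets of rows and of columns, and let $\alpha_t,\beta_i\geq0$. Define the $r\times r$ matrix $A$ by
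\[A_{jl}=\sum_{t\in S_j}\sum_{i\in R_l}\alpha_t\beta_iM_{ti}.\]
If $D$ is a diagonal matrix with positive diagonal entries, then all principal minors of $A+D$ are positive.
\end{lemma}

\begin{proof}
By multilinearity, a minor of $A$ is a nonnegative combination of minors of $M$. A principal minor of $A+D$ is a sum of principal minors of $A$ times products of diagonal entries of $D$. The term containing only entries of $D$ is positive.
\end{proof}

The next result is Theorem 3 in \cite{GN}. Inequalities between vectors are meant coordinatewise.

\begin{theorem}[Gale--Nikaid\^o]\label{thm:GN}
Let $G:[0,1]^r\to\R^r$ be a differentiable map whose Jacobian has positive principal minors at every point. If $u\geq u'$ and $G(u)\leq G(u')$, then $u=u'$.
\end{theorem}

\subsection{The Weyl chamber and majorization of higher order}

\begin{definition}
For an interval $I\subseteq\R$ with nonempty interior, the \textbf{Weyl chamber} over $I$ is
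\[\W(I):=\{x\in I^n~|~x_1\leq\dots\leq x_n\}.\]
A continuous function on $\W(I)$ is called $C^1$ if it is $C^1$ in the interior and its gradient extends continuously to $\W(I)$.
\end{definition}

As $\W(I)$ is convex, the chain rule holds for these functions also at boundary points.

\begin{definition}
Let $\F_k$ be the set of all $f\in C^k(\R)$ with $f^{(k)}\geq0$. For $a,b\in\R^n$ we write $a\succeq_kb$ if $\sum_if(a_i)\geq\sum_if(b_i)$ for all $f\in\F_k$. A path $\gamma$ is \textbf{increasing} for $\succeq_k$ if $\gamma(s')\succeq_k\gamma(s)$ whenever $s'\geq s$.
\end{definition}

\begin{lemma}\label{lem:taylor}
Let $k\geq2$ and $y,w\in\R^m$. Then $\sum_iw_if(y_i)\geq0$ for all $f\in\F_k$ if and only if
\[\sum_iw_iy_i^j=0\ \text{ for }0\leq j<k\quad\text{and}\quad\sum_iw_i(y_i-t)_+^{k-1}\geq0\ \text{ for all }t\in\R.\]
\end{lemma}

\begin{proof}
This is a classical consequence of Taylor's formula, see Section 2 in \cite{Bra}.
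\end{proof}

Let $p_j(x):=\sum_ix_i^j$ be the $j^{th}$ \textbf{power sum} and put
\[S_{a,b}(t):=\sum_i(a_i-t)_+^{k-1}-\sum_i(b_i-t)_+^{k-1}.\]
By the lemma, $a\succeq_kb$ if and only if $p_j(a)=p_j(b)$ for $j<k$ and $S_{a,b}\geq0$.

\section{Totally nonnegative families and monotone paths}

In this section we fix an interval $I$ and a totally ordered set $T$, and we write $\W=\W(I)$.

\begin{definition}
A family $(\Phi_t)_{t\in T}$ of $C^1$ functions on $\W$ is \textbf{totally nonnegative} if the matrix $(\partial_i\Phi_t(x))_{t\in T,\,i\in[n]}$ is totally nonnegative for every $x\in\W$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\Phi_t)_{t\in T}$ be a totally nonnegative family and let $a,b\in\W$. Then there is a Lipschitz path $\gamma:[0,1]\to\W$ from $b$ to $a$ such that
\begin{enumerate}
\item the coordinate $\gamma_i$ is monotone for every $i\in[n]$ and
\item the function $\Phi_t\circ\gamma$ is monotone for every $t\in T$.
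\end{enumerate}
\end{theorem}

Properties of this kind are known in approximation theory as monotone path-connectedness, see \cite{Ali}. We fix a totally nonnegative family for the rest of the section. In the first subsection we compare the signs of $\Phi_t(a)-\Phi_t(c)$ with the signs of $a_i-c_i$, and use this to find a good direction at $c$. In the second we follow these directions.

\subsection{A rule of signs}

Let $a$ and $c$ be distinct points of $\W$. We partition $[n]$ into intervals $R_1<\dots<R_r$ and choose alternating signs $\sigma_1,\dots,\sigma_r\in\{\pm1\}$ such that
\[\sigma_l(a_i-c_i)\geq0\quad\text{for all }i\in R_l,\]
with strict inequality for at least one index in each $R_l$. We call the $R_l$ the \textbf{runs} of $a-c$. Let $d^l\in\R^n$ be the vector that agrees with $a-c$ on $R_l$ and vanishes elsewhere. The runs can be moved independently without leaving the chamber:

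\begin{lemma}\label{lem:cube}
For every $u\in[0,1]^r$ the point $x(u):=c+\sum_lu_ld^l$ lies in $\W$.
\end{lemma}

\begin{proof}
Each coordinate $x_i$ of $x(u)$ lies between $c_i$ and $a_i$. On a single run, $x(u)$ is a convex combination of $c$ and $a$, so it is nondecreasing there. Now let $i\in R_l$ and $i+1\in R_{l+1}$. If $\sigma_l=1$, then $x_i\leq a_i\leq a_{i+1}\leq x_{i+1}$. If $\sigma_l=-1$, then $x_i\leq c_i\leq c_{i+1}\leq x_{i+1}$.
\end{proof}

Put $\varphi(t):=\Phi_t(a)-\Phi_t(c)$. For linear functions $\Phi_t$, the following statement is the classical variation diminishing property of totally nonnegative matrices \cite{Kar}.

\begin{proposition}\label{prop:signs}
There is a partition of $T$ into successive, possibly empty, intervals $T_1,\dots,T_r$ such that $\sigma_j\varphi(t)\geq0$ for all $t\in T_j$.
\end{proposition}

\begin{proof}
We first show that there are no $t_1<\dots<t_r$ with $\sigma_j\varphi(t_j)<0$ for all $j\in[r]$. Suppose there are, and for $\delta>0$ define $G:[0,1]^r\to\R^r$ by
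\[G_j(u):=\sigma_j\Phi_{t_j}(x(u))+\delta u_j.\]
This is well defined by Lemma \ref{lem:cube}. With $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_r)$, the Jacobian of $G$ is $\Sigma(A+\delta\,\mathrm{Id})\Sigma$, where
\[A_{jl}=\sum_{i\in R_l}|a_i-c_i|\,\partial_i\Phi_{t_j}(x(u)).\]
Conjugation by $\Sigma$ preserves principal minors, so they are positive by Lemma \ref{lem:blocks}. But for small $\delta$ we have
\[G_j(1,\dots,1)-G_j(0,\dots,0)=\sigma_j\varphi(t_j)+\delta<0\quad\text{for all }j,\]
which contradicts Theorem \ref{thm:GN}.

For $t\in T$, let $m(t)$ be the largest $m\in\{0,\dots,r\}$ for which there are $t_1<\dots<t_m\leq t$ with $\sigma_j\varphi(t_j)<0$ for all $j\leq m$. Then $m(t)$ is nondecreasing in $t$, and we have just seen that $m(t)<r$. Put $T_j:=\{t~|~m(t)=j-1\}$.

Suppose $t\in T_j$ and $\sigma_j\varphi(t)<0$, and take a sequence $t_1<\dots<t_{j-1}\leq t$ as above. If $j>1$, then $t\neq t_{j-1}$ because $\sigma_j=-\sigma_{j-1}$. So in all cases $t$ can be appended to the sequence, contrary to $m(t)=j-1$.
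\end{proof}

Next we find a direction at $c$ in which, to first order, no coordinate and no $\Phi_t$ moves away from its value at $a$.

\begin{proposition}\label{prop:direction}
There are $\theta_1,\dots,\theta_r\geq0$, not all zero, such that $v=\sum_l\theta_ld^l$ satisfies
\begin{equation}\label{eq:direction}
\varphi(t)\,\langle\nabla\Phi_t(c),v\rangle\geq0\quad\text{for all }t\in T.
\end{equation}
\end{proposition}

\begin{proof}
Each inequality in \eqref{eq:direction} defines a closed subset of the simplex $\{\theta\geq0~|~\sum_l\theta_l=1\}$. Suppose these subsets have empty intersection. By compactness this is already the case for those indexed by a finite set $S\subseteq T$. By the minimax theorem for matrix games, there are then numbers $y_t\geq0$ such that
\[D_l:=-\sum_{t\in S}y_t\varphi(t)\langle\nabla\Phi_t(c),d^l\rangle>0\quad\text{for all }l\in[r].\]
Let $T_1,\dots,T_r$ be as in Proposition \ref{prop:signs} and put
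\[A_{jl}:=\sum_{t\in S\cap T_j}\ \sum_{i\in R_l}y_t|\varphi(t)|\,|a_i-c_i|\,\partial_i\Phi_t(c).\]
We have $\varphi=\sigma_j|\varphi|$ on $T_j$ and $a_i-c_i=\sigma_l|a_i-c_i|$ on $R_l$. Thus $D_l=-\sigma_l\sum_j\sigma_jA_{jl}$, which means that
\[(\sigma_1,\dots,\sigma_r)\,\big(A+\operatorname{diag}(D_1,\dots,D_r)\big)=0.\]
This is impossible, as the matrix has positive determinant by Lemma \ref{lem:blocks}.
\end{proof}

\subsection{Constructing the path}

The direction $v$ need not depend continuously on $c$. We therefore use Euler polygons, as one does for differential inclusions \cite{AC}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\ell:=\|a-b\|>0$. Given $\delta>0$, we construct a polygon starting at $b$. If the current vertex is $c\neq a$, take $v=\sum_l\theta_ld^l$ from Proposition \ref{prop:direction}. Let $h>0$ be the largest number such that $h\|v\|\leq\delta$ and $h\theta_l\leq1$ for all $l$, and let $c+hv$ be the next vertex.

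The new edge lies in $\W$ by Lemma \ref{lem:cube}. Along it, every coordinate stays fixed or moves towards the corresponding coordinate of $a$ without passing it. Moreover, the edge has length $\delta$ or it increases the number of coordinates that agree with those of $a$. So we reach $a$ after at most $\ell/\delta+n$ steps.

The polygon has monotone coordinates and hence length $\ell$. Let $\gamma^\delta:[0,\ell]\to\W$ be its parametrization by arc length. It takes values in the compact convex set
\[K:=\{x\in\W~|~\min(a_i,b_i)\leq x_i\leq\max(a_i,b_i)\text{ for all }i\}.\]
By the Arzel\`a--Ascoli theorem, $\gamma^\delta$ converges uniformly along some sequence $\delta\to0$. The limit $\gamma$ is a Lipschitz path in $K$ from $b$ to $a$ with monotone coordinates.

Now fix $t\in T$ and put $g(x):=|\Phi_t(a)-\Phi_t(x)|$. Let $L$ be the maximum of $\|\nabla\Phi_t\|_\infty$ on $K$. Let $\omega(\delta)$ be the maximum of $\|\nabla\Phi_t(x)-\nabla\Phi_t(x')\|_\infty$ over all $x,x'\in K$ with $\|x-x'\|\leq\delta$. Consider an edge of $\gamma^\delta$ that starts at $c$. If $g(c)\leq L\delta$, then $g\leq2L\delta$ on the whole edge. If $g(c)>L\delta$, then $\Phi_t(a)-\Phi_t$ keeps its sign on the edge, and \eqref{eq:direction} shows that $(g\circ\gamma^\delta)'\leq\omega(\delta)$ there. In both cases the continuous function
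\[s\longmapsto\max\big(g(\gamma^\delta(s)),2L\delta\big)-\omega(\delta)s\]
is nonincreasing along the edge, so it is nonincreasing on $[0,\ell]$.

Since $\omega(\delta)\to0$, the function $g\circ\gamma$ is nonincreasing. A continuous function with nonincreasing absolute value cannot change sign, so $\Phi_t\circ\gamma$ is monotone. The path $\gamma$ was chosen independently of $t$, and it only remains to rescale its parameter.
\end{proof}

A subset of $\R^n$ is called \textbf{monovex} if any two of its points are joined, within the set, by a path with monotone coordinates. Buhovsky, Solan and Solan \cite{BSS} proved that nonempty closed monovex sets are contractible.

\begin{corollary}\label{cor:contr}
If $I$ is closed and $(J_t)_{t\in T}$ are closed intervals, then the set $\{x\in\W~|~\Phi_t(x)\in J_t\text{ for all }t\in T\}$ is empty or contractible.
\end{corollary}

\begin{proof}
The set is closed, and it is monovex by Theorem \ref{thm:main}.
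\end{proof}

By a theorem of Zahorski, a Lipschitz path in $\R^n$ has an everywhere differentiable reparametrization with bounded derivative, see \cite{DZ}. So the path in Theorem \ref{thm:main} may be taken differentiable. It cannot always be taken piecewise $C^1$, even for a single smooth function.

\begin{example}
Let $h:\R\to\R$ be decreasing and bi-Lipschitz, but not $C^1$ on any interval. Let $U$ and $V$ be the open regions above and below its graph, and put
\[\Phi(x):=\int_{(0,\infty)^2}\big(\mathbf 1_U(x-y)-\mathbf 1_V(x+y)\big)\,e^{-y_1-y_2-1/y_1-1/y_2}\,dy.\]
Then $\Phi$ is smooth and nondecreasing in both variables, so it forms a totally nonnegative family. Its zero set is the graph of $h$. A path between two distinct points of this graph, along which $\Phi$ is monotone, has to stay in the graph. But every piecewise $C^1$ path in the graph is constant.
\end{example}

\section{Majorization of higher order}

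We now specialize to truncated powers. After proving Brady's conjecture, we use the resulting paths to describe the order-preserving functions.

\subsection{Increasing paths}

\begin{theorem}[Brady's conjecture]\label{thm:brady}
Let $n,k\geq1$ and let $a,b\in\W(\R)$ satisfy $a\succeq_kb$. Then there is a Lipschitz path in $\W(\R)$ from $b$ to $a$ which is increasing for $\succeq_k$ and has monotone coordinates.
\end{theorem}

\begin{proof}
For $k\leq2$ the order on $\W(\R)$ is given by linear conditions, on the coordinates or on their partial sums, and we take the line segment. So let $k\geq3$. The functions
\[\Phi_t(x):=\sum_i(x_i-t)_+^{k-1},\qquad t\in\R,\]
are $C^1$ and form a totally nonnegative family by Lemma \ref{lem:kernels}. Let $\gamma$ be the path from Theorem \ref{thm:main}. Since $\Phi_t(a)\geq\Phi_t(b)$, each $\Phi_t\circ\gamma$ is nondecreasing.

Let $t<\min(a_1,b_1)$. Then $\Phi_t(a)=\Phi_t(b)$, because $a$ and $b$ have the same first $k-1$ power sums. So $\Phi_t\circ\gamma$ is constant. All coordinates of $\gamma(s)$ exceed $t$, and hence $\sum_i(\gamma_i(s)-t)^{k-1}$ does not depend on $s$. Comparing coefficients in $t$, we find that $p_1,\dots,p_{k-1}$ are constant along $\gamma$. By Lemma \ref{lem:taylor}, the path is increasing.
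\end{proof}

For this family, Corollary \ref{cor:contr} with $J_t=[\Phi_t(b),\Phi_t(a)]$ shows that the order interval $\{x\in\W(\R)~|~a\succeq_kx\succeq_kb\}$ is contractible. If we instead take $J_t=\{\Phi_t(b)\}$ for $t\leq-\sqrt{p_2(b)}$ and $J_t=\R$ otherwise, we get the level set of $(p_1,\dots,p_{k-1})$ through $b$ in $\W(\R)$. Its contractibility is the theorem of Givental \cite{Giv} and Kostov \cite{Kos}.

For $k=2$ and $k=3$ one can go from $b$ to $a$ by changing $k$ coordinates at a time. Brady's example shows that four coordinates do not suffice for $k=4$. In fact no fixed number does:

\begin{theorem}\label{thm:all}
Let $n\geq k\geq4$ with $n-k$ even. Then there are distinct $a,b\in\W(\R)$ with $a\succeq_kb$ and the following property. If $c\in\W(\R)$ satisfies $a\succeq_kc\succeq_kb$ and $c\neq b$, then $c_i\neq b_j$ for all $i,j\in[n]$.
\end{theorem}

Thus the first step of any finite increasing chain from $b$ to $a$ changes all $n$ coordinates. The proof uses spline interpolation and is independent of the rest of the article, so we give it in the appendix.

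\subsection{The Schur--Ostrowski criterion}

For a set $\F$ of $C^1$ functions on an open interval $I$ and a point $x\in I^n$, we define the \textbf{cone of increasing directions}
\[\C(\F,x):=\Big\{v\in\R^n~\Big|~\sum_iv_if'(x_i)\geq0\text{ for all }f\in\F\Big\}.\]
Our paths may run inside the walls of the chamber. Nevertheless, it is enough to know the gradient of a symmetric function away from the walls.

\begin{lemma}\label{lem:integrate}
Let $F\in C^1(I^n)$ be symmetric. Suppose that $\langle\nabla F(x),v\rangle\geq0$ whenever $x_1<\dots<x_n$ and $v\in\C(\F,x)$. Let $\gamma:[0,1]\to I^n$ be a Lipschitz path along which $\sum_if(\gamma_i)$ is nondecreasing for all $f\in\F$. Then $F(\gamma(1))\geq F(\gamma(0))$.
\end{lemma}

\begin{proof}
By symmetry, the hypothesis holds at every point with distinct coordinates. We extend it to an arbitrary $x\in I^n$ and $v\in\C(\F,x)$.

Group the indices according to the value of $x_i$ and choose a representative in each group. Let $w$ vanish outside the representatives, and at a representative let it be the sum of the $v_i$ over the group. There are points $x'$ with distinct coordinates, arbitrarily close to $x$, that agree with $x$ at the representatives. For these we have $w\in\C(\F,x')$, so $\langle\nabla F(x),w\rangle\geq0$ by continuity. Since $F$ is symmetric, $\partial_iF(x)$ is constant on each group. Hence $\langle\nabla F(x),v\rangle=\langle\nabla F(x),w\rangle\geq0$.

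Finally, $\gamma'(s)\in\C(\F,\gamma(s))$ wherever $\gamma$ is differentiable. So the Lipschitz function $F\circ\gamma$ has nonnegative derivative almost everywhere.
\end{proof}

Let $k\geq3$ and write $\C_k(x):=\C(\F_k,x)$. By Lemma \ref{lem:taylor}, applied with $k-1$ in place of $k$, this cone consists of the vectors $v$ with $\sum_iv_ix_i^j=0$ for $0\leq j\leq k-2$ and
\[M_{x,v}(t):=\sum_iv_i(x_i-t)_+^{k-2}\geq0\quad\text{for all }t\in\R.\]
The linear equations imply that we can also write
\begin{equation}\label{eq:left}
M_{x,v}(t)=(-1)^{k-1}\sum_iv_i(t-x_i)_+^{k-2}.
\end{equation}
If $n<k$, comparable tuples are permutations of each other, so we leave this case aside.

\begin{theorem}\label{thm:schur}
Let $n\geq k\geq3$, let $I$ be an open interval and let $F\in C^1(I^n)$ be symmetric. The following are equivalent:
\begin{enumerate}
\item $F(a)\geq F(b)$ for all $a,b\in I^n$ with $a\succeq_kb$.
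\item For all $x_1<\dots<x_n$ in $I$ and all $v\in\C_k(x)$, we have $\langle\nabla F(x),v\rangle\geq0$.
\item For all $x_1<\dots<x_n$ in $I$, the gradient $\nabla F(x)$ is a limit of vectors $(f'(x_1),\dots,f'(x_n))$ with $f\in\F_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Leftrightarrow$(3): The vectors in (3) form a convex cone whose dual cone is $\C_k(x)$, so this is the bipolar theorem.

(2)$\Rightarrow$(1): We may assume that $a,b\in\W(I)$. The path from Theorem \ref{thm:brady} has monotone coordinates and therefore stays in $I^n$. Now apply Lemma \ref{lem:integrate}.

(1)$\Rightarrow$(2): Let $v\in\C_k(x)$. Looking at $M_{x,v}$ on $(x_{n-1},x_n)$ and using \eqref{eq:left} on $(x_1,x_2)$, we get $v_n\geq0$ and $(-1)^{k-1}v_1\geq0$.

Choose $k$ of the points $x_i$, including $x_1$ and $x_n$. Let $w\in\R^n$ be the vector for which $\sum_iw_ih(x_i)$ is the divided difference of $h$ at these points. Then $w\in\C_k(x)$, and $M_{x,w}$ is a B-spline that is positive on $(x_1,x_n)$, see Chapter IX in \cite{dB}. It suffices to prove (2) for $v+\delta w$ with $\delta>0$. So we may assume that
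\[v_n>0,\qquad(-1)^{k-1}v_1>0\qquad\text{and}\qquad M_{x,v}>0\text{ on }(x_1,x_n).\]

The level set of $(p_1,\dots,p_{k-1})$ through $x$ is smooth at $x$ and $v$ is tangent to it. Let $\xi$ be a smooth curve in this level set with $\xi(0)=x$ and $\xi'(0)=v$, and put $M_s:=M_{\xi(s),\xi'(s)}$. Choose a compact interval $J\subset(x_1,x_n)$ with $x_2,\dots,x_{n-1}$ in its interior. For small $s$, the function $M_s$ is positive on $J$ by continuity. To the right of $J$ it equals $\xi_n'(s)(\xi_n(s)-t)_+^{k-2}$, and to the left of $J$ it equals $(-1)^{k-1}\xi_1'(s)(t-\xi_1(s))_+^{k-2}$ by \eqref{eq:left}. Both expressions are nonnegative.

Hence $\xi'(s)\in\C_k(\xi(s))$ for small $s$, and by integration $\xi(s)\succeq_kx$ for small $s>0$. By (1) we have $F(\xi(s))\geq F(x)$, and differentiating at $s=0$ gives (2).
\end{proof}

For $k=3$ the function $M_{x,v}$ is piecewise linear and thus a nonnegative combination of hat functions. Condition (2) then says that the second divided differences of the data $(x_i,\partial_iF(x))$ are nonnegative, which is the criterion found in \cite{Bra}.

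\section{Catalytic majorization and the orders of Kleme\v{s}}

The two remaining kernels in Lemma \ref{lem:kernels} belong to orders that are defined by special families of convex or concave functions. We treat them in turn.

\subsection{Catalytic majorization}

For $t\in\R$, let $f_t$ be a function on $(0,\infty)$ with
\[f_t'(y)=\frac{y^{t-1}-1}{t-1}\ \text{ if }t\neq1\qquad\text{and}\qquad f_1'(y)=\log y.\]

\begin{definition}
Let $a,b\in(0,\infty)^n$ have the same sum. We say that $a$ \textbf{power majorizes} $b$ if $\sum_if_t(a_i)\geq\sum_if_t(b_i)$ for all $t\in\R$. We say that $a$ \textbf{catalytically majorizes} $b$ if $(a_iz_j)_{i,j}$ majorizes $(b_iz_j)_{i,j}$ for some finite vector $z$ with positive entries.
\end{definition}

The second relation describes the conversion of entangled pure states with the help of a catalyst. Suppose that $a$ is not a permutation of $b$. Turgut \cite{Tur} and Klimesh \cite{Kli} proved that $a$ catalytically majorizes $b$ if and only if $a$ power majorizes $b$ with strict inequality for every $t\in\R$, see also \cite{KPP}.

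\begin{theorem}\label{thm:cat}
Let $n\geq2$. If $a,b\in\W((0,\infty))$ and $a$ power majorizes $b$, then there is a Lipschitz path from $b$ to $a$ that is increasing for power majorization. Moreover, for a symmetric $F\in C^1((0,\infty)^n)$ the following are equivalent:
\begin{enumerate}
\item $F(a)\geq F(b)$ whenever $a$ power majorizes $b$.
\item $F(a)\geq F(b)$ whenever $a$ catalytically majorizes $b$.
\item If $0<x_1<\dots<x_n$, $\sum_iv_i=0$ and $\sum_iv_if_t'(x_i)\geq0$ for all $t\in\R$, then $\langle\nabla F(x),v\rangle\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The family $\Phi_t(x):=\sum_i\int_1^{x_i}y^{t-1}\,dy$ is totally nonnegative by Lemma \ref{lem:kernels}. Let $\gamma$ be the path from Theorem \ref{thm:main}. Since $\Phi_1(a)=\Phi_1(b)$, the sum of the coordinates is constant along $\gamma$. For $t\neq1$, the function $\sum_if_t(x_i)$ differs from $(\Phi_t-\Phi_1)/(t-1)$ by a constant. It is therefore monotone along $\gamma$, and its values at the endpoints show that it is nondecreasing. The case $t=1$ follows by continuity. This proves the first statement.

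(3)$\Rightarrow$(1): Apply Lemma \ref{lem:integrate} to this path, with $\F$ consisting of the functions $f_t$ and $y\mapsto\pm y$.

(1)$\Rightarrow$(2): Catalytic majorization implies power majorization.

(2)$\Rightarrow$(3): Letting $t\to\pm\infty$, we see that $v_n\geq0\geq v_1$. After adding a small positive multiple of $(-1,0,\dots,0,1)$ to $v$, we may assume that $v_n>0>v_1$ and that
\[H(s,t):=\sum_iv_if_t'(x_i+sv_i)\]
is positive for $s=0$ and all $t$. For $t\neq1$ we have
\[H(s,t)=\frac1{t-1}\sum_iv_i(x_i+sv_i)^{t-1}.\]
The term $i=n$ dominates as $t\to\infty$ and the term $i=1$ dominates as $t\to-\infty$, uniformly for small $s$. Using continuity on the remaining compact range of $t$, we get that for small $s$ the function $H(s,\cdot)$ is positive on all of $\R$. By integration and the theorem of Turgut and Klimesh, $x+sv$ catalytically majorizes $x$ for small $s>0$. Thus $F(x+sv)\geq F(x)$, and (3) follows.
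\end{proof}

\subsection{The orders of Kleme\v{s}}

For $x\in[0,\infty)^n$, a real number $t>0$ and an integer $r\geq1$, we define
\[\Psi_t(x):=\sum_i\int_0^{x_i}\min(1,t/y)\,dy\qquad\text{and}\qquad\sum_{k\geq0}F_{k,r}(x)z^k:=\prod_iP_r(x_iz),\]
where $P_r(u)=\sum_{j=0}^ru^j/j!$. In particular, the $F_{k,1}$ are the elementary symmetric polynomials. The two families give the relations $\prec_L$ and $\prec_F$ in \cite{Kle}. The following lemma is the gradient condition established by Kleme\v{s} (Corollary 14 in \cite{Kle}). We include a proof of the form that we need.

\begin{lemma}\label{lem:klemes}
For all $k,r\geq1$ and $x\in[0,\infty)^n$, the gradient $\nabla F_{k,r}(x)$ lies in the closed convex cone generated by the vectors $\nabla\Psi_t(x)$, $t>0$.
\end{lemma}

\begin{proof}
By symmetry, $\partial_iF_{k,r}(x)=h(x_i)$ for a nonnegative function $h$ on the set of coordinates of $x$. We claim that on this set $yh(y)$ is nondecreasing, $h(y)$ is nonincreasing and $yh(y)$ is concave.

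Write $P=P_r$ and $c_j=1/j!$. Fix two or three distinct coordinates in increasing order. Let $[g_1,g_2]$ or $[g_1,g_2,g_3]$ be the determinant of the values of the functions $g_j$ at the corresponding points $u=x_iz$. The generating functions, over $k$, of the three quantities that we claim to be nonnegative are
\begin{align*}
[P,uP']&=\sum_{\alpha<\beta\leq r}(\beta-\alpha)c_\alpha c_\beta\,[u^\alpha,u^\beta],\\
[P',P]&=c_r\sum_{\alpha<r}c_\alpha\,[u^\alpha,u^r]\qquad\text{and}\\
-[P,uP,uP']&=c_r\sum_{\alpha<\beta\leq r}(\beta-\alpha)c_\alpha c_\beta\,[u^\alpha,u^\beta,u^{r+1}],
\end{align*}
multiplied by a power of $z$ and by the factors $P(x_iz)$ of the remaining coordinates. Here we used $P=P'+c_ru^r$. Generalized Vandermonde determinants are nonnegative, so the claim follows.

Let $y_1<\dots<y_m$ be the distinct positive coordinates of $x$. Consider the piecewise linear function through $(0,0)$ and the points $(y_j,y_jh(y_j))$ that is constant after $y_m$. By the claim it is concave and nondecreasing. So it equals $\sum_j\lambda_j\min(y,y_j)$ with $\lambda_j\geq0$, and $\sum_j\lambda_j=h(y_1)$ if $m\geq1$. Hence $\nabla F_{k,r}(x)-\sum_j\lambda_j\nabla\Psi_{y_j}(x)$ vanishes at the positive coordinates and is a nonnegative constant at the zero coordinates. It is thus a nonnegative multiple of $\lim_{t\to0}\nabla\Psi_t(x)$.
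\end{proof}

Kleme\v{s} proved the implication (2)$\Rightarrow$(1) below, and he proved the converse under the assumption that an increasing path exists (Theorems 9 and 15 in \cite{Kle}). We can now remove this assumption.

\begin{theorem}\label{thm:klemes}
For $a,b\in[0,\infty)^n$ the following are equivalent:
\begin{enumerate}
\item $\Psi_t(a)\geq\Psi_t(b)$ for all $t>0$.
\item $F_{k,r}(a)\geq F_{k,r}(b)$ for all $k,r\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): We may assume that $a,b\in\W([0,\infty))$. The family $(\Psi_t)_{t>0}$ is totally nonnegative by Lemma \ref{lem:kernels}. So there is a Lipschitz path $\gamma$ from $b$ to $a$ along which all $\Psi_t$ are nondecreasing. Wherever $\gamma$ is differentiable, $\langle\nabla\Psi_t(\gamma),\gamma'\rangle\geq0$ for all $t$. By Lemma \ref{lem:klemes}, $(F_{k,r}\circ\gamma)'\geq0$ almost everywhere, and (2) follows by integration.

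(2)$\Rightarrow$(1): Applying Stirling's formula to the largest term of $P_r$, we get
\[\Psi_t(x)=\lim_{r\to\infty}\frac tr\log\prod_iP_r(rx_i/t)=\lim_{r\to\infty}\frac tr\log\sum_kF_{k,r}(x)(r/t)^k,\]
and the last expression is nondecreasing in each $F_{k,r}(x)$.
\end{proof}

\section{Conclusion}

We have seen that total nonnegativity of the gradients alone forces the existence of monotone paths. As a consequence, majorization of every order and power majorization are determined by their cones of increasing directions, just as ordinary majorization is. By Theorem \ref{thm:all}, the other classical description, by transfers between a bounded number of coordinates, is lost from order four on.

Our paths are obtained as limits, and for general families they cannot be piecewise $C^1$. The relation $\succeq_k$ is semi-algebraic, however, and one may hope for a more explicit path in this case.

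\begin{question}
Can the path in Theorem \ref{thm:brady} be composed of smooth semi-algebraic arcs, whose number is bounded by a polynomial in $n$?
\end{question}

It would also be interesting to know how much the particular signs of the minors matter.

\begin{question}
Does Theorem \ref{thm:main} remain true if we only assume that for each $r$ there is a sign $\varepsilon_r\in\{\pm1\}$ such that $\varepsilon_r$ times any $r\times r$ minor of the gradient matrix is nonnegative on $\W$?
\end{question}

\appendix

\section{Proof of Theorem \ref{thm:all}}

We will construct $a$ and $b$ such that $S_{a,b}$ has many double zeros. Every intermediate point inherits these zeros, and together with the power sums they leave only one degree of freedom. We need the Schoenberg--Whitney theorem, see Chapter XIII in \cite{dB}.

\begin{theorem}[Schoenberg--Whitney]\label{thm:SW}
Let $\xi_1\leq\dots\leq\xi_m$ be knots, each of multiplicity less than $q$. Interpolation at points $y_1<\dots<y_{m+q}$ by splines of degree less than $q$ with these knots is uniquely solvable if and only if $y_i<\xi_i<y_{i+q}$ for all $i\in[m]$.
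\end{theorem}

Write $n=k+2r$, let $b:=(1,2,\dots,n)$ and let $t_j:=2j+\frac32$ for $j\in[r]$. Let $\Lambda:\R^n\to\R^{n-1}$ be the map whose components at $x$ are
\[p_1(x),\dots,p_{k-1}(x)\qquad\text{and}\qquad S_{x,b}(t_j),\ S_{x,b}'(t_j)\quad\text{for }j\in[r].\]
It is smooth near $b$.

\begin{lemma}\label{lem:curve}
There is an open neighbourhood $U$ of $b$ on which $\Lambda$ is a submersion and in which $\Gamma:=\{x\in U~|~\Lambda(x)=\Lambda(b)\}$ is a smooth arc with strictly monotone coordinates.
\end{lemma}

\begin{proof}
Up to nonzero factors in the rows, the Jacobian of $\Lambda$ at $b$ consists of the values at $1,\dots,n$ of the functions
\[1,y,\dots,y^{k-2}\qquad\text{and}\qquad(y-t_j)_+^{k-2},\ (y-t_j)_+^{k-3}\quad\text{for }j\in[r].\]
They form a basis of the splines of degree less than $q=k-1\geq3$ with double knots $\xi_{2j-1}=\xi_{2j}=t_j$. Deleting one column leaves points $y_i\in\{i,i+1\}$ for $i\in[n-1]$. Since $k\geq4$, we have
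\[y_{2j}\leq2j+1<t_j<2j+2\leq y_{2j+k-2}.\]
By Theorem \ref{thm:SW}, all maximal minors of the Jacobian are nonzero. Its kernel is therefore spanned by a vector without zero entries, and the statement follows from the implicit function theorem.
\end{proof}

We may assume that $|x_i-i|<\frac12$ for all $x\in U$ and $i\in[n]$.

\begin{lemma}\label{lem:above}
If $a\in\Gamma$ and $a_n>n$, then $a\succeq_kb$.
\end{lemma}

\begin{proof}
Suppose that $S_{a,b}(t_*)<0$ for some $t_*$, which is then different from all $t_j$. Since $\Lambda$ is a submersion, we can perturb $a$ to a point $x\in U$ with the same $p_1,\dots,p_{k-1}$, such that $S:=S_{x,b}$ vanishes at all $t_j$ and
\[S'(t_j)>0\ \text{ for }t_j<t_*,\qquad S'(t_j)<0\ \text{ for }t_j>t_*.\]
For a small perturbation we still have $x_n>n$ and $S(t_*)<0$. Then $S$ takes alternating nonzero signs at $2r+1$ increasing points, and the last sign is negative.

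Let $g$ be a continuous, compactly supported, piecewise polynomial function that takes $m$ alternating signs, the last one negative. By the fundamental theorem of calculus, $-g'$ takes $m+1$ alternating signs, the last one negative. The function $S$ has compact support, because $x$ and $b$ have the same first $k-1$ power sums. So we can apply this observation $k-1$ times. It follows that
\[\frac{(-1)^{k-1}}{(k-1)!}S^{(k-1)}(t)=|\{i~|~x_i>t\}|-|\{i~|~b_i>t\}|\]
takes $2r+k=n$ alternating signs, the last one negative. But this function is supported on the $n$ disjoint intervals between $i$ and $x_i$, and on the $i^{th}$ interval it has the sign of $x_i-i$. Thus $x_n<n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemmas \ref{lem:curve} and \ref{lem:above}, there are points $a\in\Gamma\setminus\{b\}$ with $a\succeq_kb$ arbitrarily close to $b$. We first note that if $a$ is close enough to $b$, then all $c\in\W(\R)$ with $a\succeq_kc\succeq_kb$ lie in $U$. Indeed, these points are bounded since $p_2(c)=p_2(b)$, and they satisfy $0\leq S_{c,b}\leq S_{a,b}$. So any limit point $c^*$ of such points, as $a\to b$, has $S_{c^*,b}=0$ and hence equals $b$.

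Fix such an $a$ and let $c\neq b$ lie between $b$ and $a$. From $0\leq S_{c,b}\leq S_{a,b}$ we get $S_{c,b}(t_j)=0$. As $t_j$ is then a minimum of $S_{c,b}$, also $S_{c,b}'(t_j)=0$. So $c\in\Gamma$, and Lemma \ref{lem:curve} gives $0<|c_i-i|<\frac12$ for all $i$. In particular, no coordinate of $c$ is an integer.
\end{proof}

\begin{thebibliography}{MOA11}

\bibitem[AC84]{AC} J.-P. Aubin and A. Cellina. \textit{Differential Inclusions}. Springer, 1984.

\bibitem[Ali13]{Ali} A. R. Alimov. Monotone path-connectedness and solarity of Menger-connected sets. arXiv:1312.4338, 2013.

\bibitem[Bra11]{Bra} Z. Brady. Inequalities and higher order convexity. arXiv:1108.5249, 2011.

\bibitem[BSS18]{BSS} L. Buhovsky, E. Solan and O. N. Solan. Monovex sets. \textit{Studia Math.}, 242:165--178, 2018.

\bibitem[dB01]{dB} C. de Boor. \textit{A Practical Guide to Splines}. Revised edition, Springer, 2001.

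\bibitem[DZ07]{DZ} J. Duda and L. Zaj\'i\v{c}ek. Curves in Banach spaces: differentiability via homeomorphisms. \textit{Rocky Mountain J. Math.}, 37:1493--1525, 2007.

\bibitem[Giv87]{Giv} A. B. Givental. Moments of random variables and the equivariant Morse lemma. \textit{Russian Math. Surveys}, 42(2):275--276, 1987.

\bibitem[GN65]{GN} D. Gale and H. Nikaid\^o. The Jacobian matrix and global univalence of mappings. \textit{Math. Ann.}, 159:81--93, 1965.

\bibitem[Kar68]{Kar} S. Karlin. \textit{Total Positivity, Vol. I}. Stanford University Press, 1968.

\bibitem[Kle08]{Kle} I. Kleme\v{s}. Symmetric polynomials, $p$-norm inequalities, and certain functionals related to majorization. arXiv:0806.2686, 2008.

\bibitem[Kli07]{Kli} M. Klimesh. Inequalities that collectively completely characterize the catalytic majorization relation. arXiv:0709.3680, 2007.

\bibitem[Kos89]{Kos} V. P. Kostov. On the geometric properties of Vandermonde's mapping and on the problem of moments. \textit{Proc. Roy. Soc. Edinburgh Sect. A}, 112:203--211, 1989.

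\bibitem[KPP12]{KPP} D. W. Kribs, R. Pereira and S. Plosker. Trumping and power majorization. arXiv:1210.6630, 2012.

\bibitem[MOA11]{MOA} A. W. Marshall, I. Olkin and B. C. Arnold. \textit{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer, 2011.

\bibitem[SF87]{SF} A. F. Shorrocks and J. E. Foster. Transfer sensitive inequality measures. \textit{Rev. Econom. Stud.}, 54:485--497, 1987.

\bibitem[Tur07]{Tur} S. Turgut. Necessary and sufficient conditions for the trumping relation. arXiv:0707.0444, 2007.

\end{thebibliography}

\end{document}
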